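\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Km}{\mathcal{K}^{\mathfrak m}}
\newcommand{\Kext}{\widetilde{\mathcal{K}}^{\mathfrak m}}
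\newcommand{\vol}{\mathrm{vol}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\spec}{spec}

\title{A short proof of the desingularization theorem for conically singular associative submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bera proved that a conically singular associative submanifold can be desingularized along a path of co-closed $G_2$-structures, by gluing in an asymptotically conical associative of negative rate, whenever the extended matching kernel is spanned by the dilation. We give a short proof of this theorem in its full generality. The associative equation is reduced to a small perturbation of a single linear operator that does not depend on the gluing parameter. This operator has index one and, by the hypothesis, its kernel is a line. It is therefore surjective, and the contraction principle applies. No operator on the glued manifold has to be inverted. The argument also shows that co-closedness can be dropped.
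\end{abstract}

\section{Introduction: Main result}

A count of closed associative submanifolds, as envisaged by Joyce \cite{Joy18} and by Doan and Walpuski \cite{DW19}, has to account for associatives that become singular as the $G_2$-structure varies. Two of the transitions predicted by Joyce pass through an isolated conical singularity, modeled on the Harvey--Lawson $T^2$-cone or on a transverse pair of planes. Bera \cite{Ber26} obtains the desingularizations in both cases from one general theorem. The purpose of this article is to give a simpler proof of that theorem.

Earlier desingularization theorems are due to Joyce \cite{Joy04} for special Lagrangians and to Lotay \cite{Lot09,Lot14} for coassociatives. As reported in \cite{Ber26}, transversely intersecting associatives were first treated by Nordstr\"om \cite{Nor13}. Englebert \cite{Eng23} proves a theorem for Cayley submanifolds when both pieces are unobstructed. In the associative problem the pieces need not be unobstructed, and the $G_2$-structure has to move with the gluing parameter.

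\subsection*{The desingularization theorem}

Let $(\phi_t)_{t\in[0,1]}$ be a smooth path of $G_2$-structures on a $7$-manifold $Y$, with $4$-forms $\psi_t$, and let $t_0\in(0,1)$. Let $P$ be a conically singular (CS) associative in $(Y,\phi_{t_0})$ with one singular point and smooth part $\hat P$. Let $L\subset\R^7$ be an asymptotically conical (AC) associative. We assume that $P$ and $L$ have the same cone $C$, with link $\Sigma$. Their ends are graphs over $C$, and their normal bundles are identified there with $NC$; see Section~\ref{sec CS AC}. Denote by $\bD_P$ and $\bD_L$ the deformation operators \eqref{eq D}. Define a normal vector field $\hat f$ on $\hat P$ by
\[
\inp{\hat f}{n}\vol_{\hat P}=(\iota_n\dot\psi_{t_0})|_{\hat P}.
\]

\begin{definition}\label{def kernel}
The \textbf{extended matching kernel} $\Kext$ consists of the triples $(u_L,u_P,\tau)$, where $\tau\in\R$ and $u_L,u_P$ are smooth normal vector fields on $L,\hat P$ whose $k$-th derivatives are $O(\abs{x}^{-k})$ on the ends for all $k\geq0$, such that
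\[
\bD_Lu_L=0,\qquad \bD_Pu_P+\tau\hat f=0,\qquad
\lim_{R\to\infty}u_L(R\sigma)=\lim_{R\to0}u_P(R\sigma)\quad(\sigma\in\Sigma).
\]
The \textbf{matching kernel} $\Km$ is the subspace where $\tau=0$.
\end{definition}

Dilations preserve associativity in $\R^7$. Hence, if $L$ has negative rate, the normal part $\hat s_L$ of its position vector gives an element $(\hat s_L,0,0)\in\Km$.

\begin{theorem}[{Bera \cite[Theorem 1.22]{Ber26}}]\label{thm main}
In the above situation, let the $\phi_t$ be co-closed, let $P$ have rate $\mu\in(1,2]$ and let $L$ have rate $\nu<0$. Suppose that
\begin{equation}\label{hyp}
\Kext=\Km=\langle(\hat s_L,0,0)\rangle_\R .
\end{equation}
Then there are $\epsilon_0>0$, a continuous function $t\colon[0,\epsilon_0)\to[0,1]$ with $t(0)=t_0$ and, for each $\epsilon\in(0,\epsilon_0)$, a smooth closed embedded associative $\tilde P_\epsilon$ in $(Y,\phi_{t(\epsilon)})$, such that the $\tilde P_\epsilon$ converge to $P$ as integral currents when $\epsilon\to0$.
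\end{theorem}

\begin{remark}
In \cite{Ber26} the chart at the singular point moves with $t$. This replaces $\hat f$ by $\hat f+\bD_PX^\perp$, where $X$ is a smooth vector field vanishing at that point. The substitution $u_P\mapsto u_P+\tau X^\perp$ identifies the resulting extended matching kernel with ours and fixes $\Km$. Thus \eqref{hyp} is Bera's hypothesis. If the ends of $L$ have different rates, $\nu$ stands for the largest.
\end{remark}

\begin{remark}
The proof works without co-closedness; see Remark~\ref{rmk coclosed}. It is also quantitative. Set
\begin{equation}\label{eq kappa}
\kappa:=\frac{(\mu-1)\abs{\nu}}{\mu+\abs{\nu}}\in(0,\mu-1).
\end{equation}
Given $\kappa'<\kappa$, one can arrange that $\abs{t(\epsilon)-t_0}=O(\epsilon^{1+\kappa'})$, by \eqref{eq size}. This recovers the bound of \cite[Section 6.3]{Ber26} for general $P$ and $L$.
\end{remark}

\subsection*{The method and its relation to earlier work}

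The proof in \cite[Section 6]{Ber26} inverts the linearized equation on the glued manifold, at a critical weight. This requires a uniform Schauder estimate and two lower bounds, each proved by contradiction through a blow-up analysis at several intermediate scales. The nonlinear theory uses a family of moving tubular neighbourhoods and an estimate for iterated Lie derivatives.

We need none of these steps, because we keep the unknowns on $\hat P$ and $L$. The unknowns are a decaying section on each piece, a common asymptotic value, and the parameter of the path. The equations of Definition~\ref{def kernel} define an operator $T$ on this fixed Banach space. Its index is one, so \eqref{hyp} makes it surjective. We then \emph{add} the contributions of the two pieces along the whole neck. The neck has two radial coordinates $r$ and $\rho$ with $r\rho=\epsilon$. A section coming from $P$ decays like $r^s$, for a small $s>0$, while the glued operator differs from that of $P$ by $O(\rho^s)$. The resulting error is $O(\epsilon^s)$, and the same holds for $L$. The nonlinear estimates follow from the multilinearity of $\psi_t$.

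These devices are known from other gluing problems. Solving a coupled system on the separate pieces goes back to Donaldson \cite{Don86}; our form of it is close to that of Hutchings and Taubes \cite{HT09}. Adjoining an asymptotic value to a space of decaying sections is customary in Morse--Bott gluing, see for instance \cite{FOOO16}, and Langlais \cite{Lan23} studies linear matching problems of this kind in general. The superposition is the composite expansion of matched asymptotics. We follow \cite{Ber26} in writing the equation in terms of $\iota_n\psi$, and in computing the index from self-adjointness and wall crossing, but we use no result of that article. Beyond interior elliptic regularity, the only analytic theorem we quote is the classical Theorem~\ref{thm LM} on cylindrical ends.

\section{Preliminaries: associative submanifolds}

This section fixes conventions and records what we need about the deformation operator.

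\subsection{The deformation operator}

On $\R^7$ set $\omega_1=e^{45}+e^{67}$, $\omega_2=e^{46}+e^{75}$, $\omega_3=e^{47}+e^{56}$ and
\[
\phi_e=e^{123}-\sum_{\mathrm{cyc}}e^1\wedge\omega_1,\qquad
\psi_e=*\phi_e=e^{4567}-\sum_{\mathrm{cyc}}e^{23}\wedge\omega_1,
\]
with sums over the cyclic permutations of $1,2,3$. A \textbf{$G_2$-structure} on $Y$ is a $3$-form $\phi$ that is pointwise isomorphic to $\phi_e$. It determines a metric and a $4$-form $\psi=*\phi$, and it is \textbf{co-closed} if $d\psi=0$. An oriented $3$-plane or $3$-dimensional submanifold is \textbf{associative} if $\phi$ restricts to its volume form.

We use two algebraic facts from \cite[Chapter IV]{HL82}. First, a $3$-plane is associative for one of its orientations if and only if $\iota_n\psi$ vanishes on it for all vectors $n$. It suffices to let $n$ range over a complement of the plane. Second, any oriented orthonormal basis $\theta_1,\theta_2,\theta_3$ of an associative plane is $G_2$-equivalent to $e_1,e_2,e_3$. Hence, for a normal vector $n$ and any vector $m$,
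\begin{equation}\label{eq algebra}
\psi(n,m,\theta_2,\theta_3)=\phi(m,\theta_1,n)=\inp{I_1m^\perp}{n},
\end{equation}
and cyclically, where $I_1,I_2,I_3$ are orthogonal complex structures on the normal space with $I_1I_2=I_3$.

The \textbf{deformation operator} of an associative $M$ (see \cite{McL98}) acts on sections of $NM=TY|_M/TM$ by
\begin{equation}\label{eq D}
\inp{\bD_Mu}{n}\vol_M=(\iota_n\cL_u\psi)|_M=(\cL_u\iota_n\psi)|_M .
\end{equation}
Here $u$ and $n$ are represented by vector fields on $Y$. The two expressions agree since $\iota_{[u,n]}\psi$ vanishes on $M$. The first depends on $n$, and the second on $u$, only through its class in $NM$, so $\bD_M$ is well defined. It is the first variation of the condition $(\iota_n\psi)|_M=0$ when $M$ moves with velocity $u$, however $n$ is carried along.

\begin{lemma}\label{lem D}
The operator $\bD_M$ is elliptic. If $d\psi=0$, it is formally self-adjoint.
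\end{lemma}
\begin{proof}
By \eqref{eq algebra}, its principal part is $\sum_iI_i\nabla^\perp_{\theta_i}$. The second claim follows by integrating over $M$ the identity
\begin{equation}\label{eq Cartan}
\iota_n\cL_u\psi-\cL_n\iota_u\psi=\iota_n\iota_ud\psi-d(\iota_n\iota_u\psi),
\end{equation}
which is a consequence of Cartan's formula.
\end{proof}

\subsection{AC and CS associative submanifolds}\label{sec CS AC}

Let $C\subset\R^7\setminus\{0\}$ be the cone over a closed embedded surface $\Sigma\subset S^6$, which need not be connected.

\begin{definition}
An associative $L\subset\R^7$ is \textbf{asymptotically conical}, with cone $C$ and rate $\nu<1$, if the complement of a compact subset of $L$ is a graph $\{x+\beta(x):x\in C,\ \abs x>R_\infty\}$, where $\beta$ is a section of $NC$ with $\abs{\nabla^k\beta}=O(\abs x^{\nu-k})$ for all $k\geq0$.
\end{definition}

\begin{definition}
Let $P\subset Y$ be compact, let $p\in P$, and suppose that $\hat P=P\setminus\{p\}$ is an associative submanifold of $(Y,\phi)$. Then $P$ is \textbf{conically singular}, with cone $C$ and rate $\mu\in(1,2]$, if the following holds in a chart centred at $p$ in which $\phi(0)=\phi_e$. The complement of a compact subset of $\hat P$ is a graph $\{x+\alpha(x):x\in C,\ \abs x<R_0\}$, where $\alpha$ is a section of $NC$ with $\abs{\nabla^k\alpha}=O(\abs x^{\mu-k})$ for all $k\geq0$.
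\end{definition}

In both cases the tangent planes of the graph converge to those of $C$. Therefore $C$ is associative, the parametrization by $x\in C$ preserves orientations, and $N_xC$ is a complement to the tangent space far enough along the end. This identifies the normal bundle of the end with $NC$. We write $j_P\colon\hat P\to Y$ and $j_L\colon L\to\R^7$ for the inclusions.

\section{Linear analysis on the CS and AC pieces}

In this section we turn hypothesis \eqref{hyp} into the surjectivity of one operator. The gluing parameter does not appear yet.

\subsection{Weighted function spaces}

Shift the parameter so that $t_0=0$. Fix $c\in(0,\frac14)$ such that $(x,n)\mapsto x+n$ embeds
\begin{equation}\label{eq tube}
\{(x,n)\in NC:\abs n\leq3c\abs x\}
\end{equation}
in $\R^7$. Theorem~\ref{thm main} is unaffected if we multiply all $\phi_t$ by a positive constant, dilate the chart to match, and dilate $L$. Since $\nu<1<\mu$, we may thus assume that the chart contains the ball $B_3$ of radius $3$, that $\alpha$ is defined for $\abs x<2$ and $\beta$ for $\abs x>\frac12$, and that $\abs\alpha,\abs\beta\leq c\abs x$. From now on the \textbf{ends} of $\hat P$ and $L$ are the parts with $\abs x\leq1$ and $\abs x\geq1$, respectively. On $\hat P$ and $L$ we choose:
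\begin{itemize}
\item smooth functions $r\colon\hat P\to(0,2]$ and $\rho\colon L\to(0,2]$, with $r=\abs x$ and $\rho=1/\abs x$ on the ends and $r,\rho>1$ elsewhere;
\item a metric $h$ that equals the cylindrical metric $\abs x^{-2}g_C$ on the ends;
\item a complement $E$ to the tangent bundle, with a fibre metric and a connection, all equal to those of $NC$ on the ends.
\end{itemize}
We regard normal vector fields as sections of $E$. Fix $\gamma\in(0,1)$. The above data define H\"older spaces $C^{k,\gamma}$ of sections of $E$, and the \textbf{weighted H\"older spaces} are
\[
C^{k,\gamma}_\lambda(P):=r^\lambda C^{k,\gamma}(\hat P),\qquad
C^{k,\gamma}_\lambda(L):=\rho^\lambda C^{k,\gamma}(L).
\]
Thus a positive weight means decay on both pieces.

\begin{notation}
From now on $g=O(w)$, for a positive function $w$, means that the $C^{0,\gamma}$ norm of $g$ on the unit $h$-ball about any point $y$, within the region considered, is $\lesssim w(y)$. For a differential operator this refers to its coefficients. Implied constants never depend on $y$ or on the gluing parameter $\epsilon$. We also fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$.
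\end{notation}

\subsection{The operators on the ends}

It is convenient to normalize $\bD_P$, $\hat f$ and $\bD_L$ as follows. For $n\in E$, put
\begin{gather*}
\inp{\cD_Pu}{n}\vol_h=r^{-2}(\iota_n\cL_u\psi_0)|_{\hat P},\qquad
\inp{f}{n}\vol_h=r^{-2}(\iota_n\dot\psi_0)|_{\hat P},\\
\inp{\cD_Lu}{n}\vol_h=\rho^{2}(\iota_n\cL_u\psi_e)|_L .
\end{gather*}
The equations in Definition~\ref{def kernel} become $\cD_Lu_L=0$ and $\cD_Pu_P+\tau f=0$. By Lemma~\ref{lem D}, the operators are elliptic, and their formal adjoints with respect to $\vol_h$ are
\begin{equation}\label{eq adjoint}
\cD_P^*=r^2\cD_Pr^{-2},\qquad \cD_L^*=\rho^{-2}\cD_L\rho^2 .
\end{equation}

All our estimates come from the next two formulas. Let $\partial_1,\partial_2,\partial_3$ be an oriented $h$-orthonormal frame. For a map $j$ into $\R^7$ and a $4$-form $\Psi$, set $\theta_i=r^{-1}\partial_ij$ and define
\begin{equation}\label{eq GD}
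\begin{split}
\inp{G(j,\Psi)}{n}&:=\Psi_j(n,\theta_1,\theta_2,\theta_3),\\
\inp{D(j,\Psi)u}{n}&:=\sum_{\mathrm{cyc}}\Psi_j(n,\partial_1u,\theta_2,\theta_3)+r\,(\partial_u\Psi)_j(n,\theta_1,\theta_2,\theta_3).
\end{split}
\end{equation}
The subscript $j$ denotes evaluation along $j$, and $u$ is viewed as an $\R^7$-valued function. Thus $D(j,\Psi)u$ is the derivative of $G(\cdot,\Psi)$ at $j$ in the direction $ru$.

On the end of $\hat P$ we have $\cD_P=D(j_P,\psi_0)$ and $f=rG(j_P,\dot\psi_0)$. On $L$ we have $\cD_L=D(j_L,\psi_e)$, with $1/\rho$ in place of $r$. Let $\cD_C$ be the operator given by the inclusion of $C$, the form $\psi_e$ and $r=\abs x$. Since $\psi_0(0)=\psi_e$ and $\mu\leq2$, the decay of $\alpha$ and $\beta$ gives
\begin{equation}\label{eq asymptotics}
\cD_P-\cD_C=O(r^{\mu-1}),\qquad f=O(r),\qquad \cD_L-\cD_C=O(\rho^{1-\nu})
\end{equation}
on the ends, together with all derivatives.

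\begin{lemma}\label{lem cone}
Take $\partial_1=\partial/\partial\log\abs x$. Then $\cD_C=I_1(\partial_1-A)$, where $A$ is a self-adjoint elliptic operator on $NC|_\Sigma$.
\end{lemma}
\begin{proof}
By \eqref{eq algebra}, $\cD_C=\sum_iI_i\nabla^\perp_i$. This has the stated form with the elliptic operator $A=I_3\nabla^\perp_2-I_2\nabla^\perp_3$, that is,
\[
\inp{Au}{w}=\phi_e(\partial_2u,\theta_3,w)-\phi_e(\partial_3u,\theta_2,w).
\]
Hence $(\inp{u}{Aw}-\inp{Au}{w})\vol_\Sigma$ is the exterior derivative of the $1$-form $\phi_e(u,w,\cdot)|_\Sigma$, and its integral vanishes.
\end{proof}

We can therefore apply the following theorem of Lockhart and McOwen \cite{LM85}. For its version in H\"older spaces see Maz'ya and Plamenevski\u{\i} \cite{MP78}, and also \cite[Section 2.1]{HHN15}.

\begin{theorem}\label{thm LM}
Let $\cD$ be a first order elliptic operator on a manifold that is a cylinder $(0,\infty)_z\times\Sigma$ outside a compact set, with $\Sigma$ closed. Suppose that its coefficients converge exponentially, with all derivatives, to those of $I(\partial_z+B)$, where $I$ is a bundle automorphism over $\Sigma$ and $B$ is self-adjoint and elliptic on $\Sigma$. If $\lambda\notin\spec B$, then $\cD\colon e^{-\lambda z}C^{1,\gamma}\to e^{-\lambda z}C^{0,\gamma}$ is Fredholm, and so is $\cD^*$ at the weight $-\lambda$. For $\lambda<\lambda'$ outside $\spec B$, the indices satisfy
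\[
\ind_\lambda\cD=-\ind_{-\lambda}\cD^*,\qquad
\ind_\lambda\cD-\ind_{\lambda'}\cD=\sum_{\lambda<\zeta<\lambda'}\dim\ker(B-\zeta).
\]
\end{theorem}

For $\cD_P$ we have $z=-\log r$ and $B=A$. For $\cD_L$ we have $z=-\log\rho$ and $B=-A$.

\subsection{The matching operator}

Set $V:=\ker A$, and regard its elements as dilation invariant solutions of $\cD_Cv=0$. With $\kappa$ as in \eqref{eq kappa}, fix any $s$ such that
\[
0<s\leq\kappa/2,\qquad [-s,s]\cap\spec A\subset\{0\}.
\]

\begin{definition}
Consider the Banach spaces
\[
\cX:=C^{1,\gamma}_s(P)\oplus C^{1,\gamma}_s(L)\oplus V\oplus\R,\qquad
\cY:=C^{0,\gamma}_s(P)\oplus C^{0,\gamma}_s(L).
\]
The \textbf{matching operator} $T\colon\cX\to\cY$ is
\[
T(a,b,v,\tau):=\bigl(\cD_P(a+\chi(r)v)+\tau f,\ \cD_L(b+\chi(\rho)v)\bigr).
\]
\end{definition}

It is bounded, because \eqref{eq asymptotics} gives $f=O(r)$ and
\begin{equation}\label{eq Dv}
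\cD_P(\chi(r)v)=O(r^\kappa\norm v),\qquad \cD_L(\chi(\rho)v)=O(\rho^\kappa\norm v).
\end{equation}

\begin{prop}\label{prop T}
The operator $T$ is Fredholm of index one. If \eqref{hyp} holds, then $T$ is surjective and its kernel is the line spanned by $(0,\hat s_L,0,0)$.
\end{prop}
\begin{proof}
For $\lambda\notin\spec A$ set $i(\lambda):=\ind_\lambda\cD_P+\ind_{-\lambda}\cD_L$. When $\lambda$ crosses an eigenvalue, the two terms jump by opposite amounts, so $i$ is constant. By \eqref{eq adjoint} and Theorem~\ref{thm LM}, $i(\lambda)=-i(-2-\lambda)$ whenever both sides are defined. Hence $i=0$, and
\[
\ind T=\ind_s\cD_P+(\ind_s\cD_L+\dim V)+1=i(s)+1=1.
\]
If $(a,b,v,\tau)\in\ker T$, then $u_L=b+\chi(\rho)v$ and $u_P=a+\chi(r)v$ have the common limit $v$. By interior elliptic estimates they are smooth, with all derivatives bounded with respect to $h$. So $(a,b,v,\tau)\mapsto(u_L,u_P,\tau)$ embeds $\ker T$ in $\Kext$. Under \eqref{hyp} this gives $\dim\ker T\leq1=\ind T$, and the remaining claims follow.
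\end{proof}

\begin{remark}\label{rmk coclosed}
Co-closedness is used only in \eqref{eq adjoint}. Without it, \eqref{eq Cartan} shows that $\cD_P^*-r^2\cD_Pr^{-2}$ is a bundle endomorphism of size $O(r)$. By the Arzel\`a--Ascoli theorem it is compact as an operator $C^{1,\gamma}_\lambda(P)\to C^{0,\gamma}_\lambda(P)$, so it does not change the index. Hence Proposition~\ref{prop T}, and with it Theorem~\ref{thm main}, holds for every smooth path of $G_2$-structures.
\end{remark}

\section{Desingularizations of CS associative submanifolds}

We now reduce the associative equation on the glued manifold to a small perturbation of $T\xi=0$, and solve it. Throughout, $\epsilon>0$ is sufficiently small.

\subsection{Approximate desingularizations}

\begin{definition}
The closed oriented manifold $M_\epsilon$ is obtained from $\{r>\epsilon\}\subset\hat P$ and $\{\rho>\epsilon\}\subset L$ by identifying the point $x$ of the end of $\hat P$ with the point $x/\epsilon$ of the end of $L$, for $\epsilon<\abs x<1$. We call the overlap the \textbf{neck}. On the neck
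\[
r\rho=\epsilon,
\]
and we use this relation to extend $r$ and $\rho$ to functions $M_\epsilon\to(0,2]$. The \textbf{approximate desingularization} $j_\epsilon\colon M_\epsilon\to Y$ equals $j_P$ on $\{r\geq1\}$ and $\epsilon j_L$ on $\{\rho\geq1\}$. On the neck it is
\[
j_\epsilon(x):=x+\chi(\rho)\,\alpha(x)+\chi(r)\,\epsilon\beta(x/\epsilon).
\]
\end{definition}

The identification is an isometry for $h$, and $N_xC=N_{x/\epsilon}C$ as subspaces of $\R^7$. Hence $h$ and $E$ descend to $M_\epsilon$, with $E\subset j_\epsilon^*TY$, and local H\"older norms on $M_\epsilon$ are those of the pieces. Since $\alpha=O(r^\mu)$ and $\epsilon\beta(x/\epsilon)=O(r\rho^{1-\nu})$, we have
\begin{equation}\label{eq close}
j_\epsilon-j_P=O(r\rho^{1-\nu})\ \text{ on the neck},\qquad
j_\epsilon-\epsilon j_L=O(r^\mu)\ \text{ on }\{r<1\},
\end{equation}
and likewise for the first derivatives. Here we used that $1-\chi(\rho)$ and $1-\chi(r)$ are supported where $\rho\geq\frac12$ and $r\geq\frac12$, respectively.

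\begin{definition}
Fix an auxiliary metric on $Y$ that is Euclidean on $B_2$, and write $y+n$ for $\exp_yn$. For $u\in C^{1,\gamma}(M_\epsilon)$ and $\tau\in\R$ with $\norm u_{C^{1,\gamma}}+\abs\tau<c$, set
\[
j:=j_\epsilon+\epsilon u,\qquad t:=\epsilon\tau,
\]
and define $\cF_\epsilon(u,\tau)\in C^{0,\gamma}(M_\epsilon)$ by
\[
\inp{\cF_\epsilon(u,\tau)}{n}\vol_h:=\epsilon^{-1}r^{-2}\,j^*(\iota_{\tilde n}\psi_t),\qquad n\in E,
\]
where $\tilde n:=(d\exp_{j_\epsilon})_{\epsilon u}n$. We write the derivative of the smooth map $\cF_\epsilon$ at zero as $(u,\tau)\mapsto\cD_\epsilon u+\tau f_\epsilon$.
\end{definition}

\subsection{Estimates}

The error, the linearization and the nonlinear terms are all controlled by comparing $j_\epsilon$ with the two exact solutions $j_P$ and $\epsilon j_L$.

\begin{lemma}[\textbf{Comparison estimates}]\label{lem comparison}
The following hold on $M_\epsilon$.
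\begin{enumerate}[(i)]
\item $\cF_\epsilon(0)=O(\epsilon^\kappa)$.
\item $\cD_\epsilon\circ\chi(\rho)-\chi(\rho)\cD_P=O(\rho^\kappa)$, \ $\cD_\epsilon\circ\chi(r)-\chi(r)\cD_L=O(r^\kappa)$, \ and $f_\epsilon-\chi(\rho)f=O(\epsilon)$.
\item $d\cF_\epsilon|_{(u,\tau)}-d\cF_\epsilon|_0=O\bigl(\rho\,(\norm u_{C^{1,\gamma}}+\abs\tau)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\{r>\frac34\}$ we have $j_\epsilon=j_P$, $\chi(\rho)=1$ and $\chi(r)=0$, so the left-hand sides in (i) and (ii) vanish. Moreover, $\epsilon\cF_\epsilon(u,\tau)$ is there a fixed smooth function of $\epsilon\tau$ and the $1$-jet of $\epsilon u$. This gives (iii) on that region, as $\epsilon\leq2\rho$.

On $\{r<1\}$ we are in the chart and $\tilde n=n$. In the notation \eqref{eq GD},
\[
\cF_\epsilon(u,\tau)=\rho^{-1}G(j,\psi_t),\qquad
d\cF_\epsilon|_{(u,\tau)}(u',\tau')=D(j,\psi_t)u'+\tau'\,rG(j,\dot\psi_t).
\]
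Also $\cD_L=D(\epsilon j_L,\psi_e)$, since $\epsilon/r=\rho$. The maps $j$, $j_P$, $\epsilon j_L$ and their first derivatives are $O(r)$, so $\theta_i=O(1)$ for each of them. Recall that $C^{0,\gamma}$ is an algebra, and that composition with a fixed smooth function is Lipschitz on its bounded subsets. Since the formulas \eqref{eq GD} are multilinear, $G$ and $D$ have the following properties:
\begin{itemize}
\item they are $O(1)$;
\item they change by $O(w)$ if $j$ and $dj$ change by $O(rw)$ and $t$ changes by $O(w)$;
\item they change by $O(r)$ if $\psi_0$ is replaced by $\psi_e$.
\end{itemize}
As $\epsilon=r\rho$, the second property gives (iii).

For (i), note that $G(j_P,\psi_0)=0$ and $G(\epsilon j_L,\psi_e)=0$. By \eqref{eq close}, $G(j_\epsilon,\psi_0)$ is therefore both $O(\rho^{1-\nu})$ and $O(r^{\mu-1})$; the first bound is trivial where $\rho\geq\frac12$. Hence
\[
\cF_\epsilon(0)=O\bigl(\min\{\rho^{\abs\nu},\ \epsilon^{\mu-1}\rho^{-\mu}\}\bigr).
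\]
The first entry increases with $\rho$ and the second decreases. Where they agree, both equal $\epsilon^\kappa$. This proves (i).

In the same way, $\cD_\epsilon-\cD_L=O(r^{\mu-1})$, while on the neck $\cD_\epsilon-\cD_P=O(\rho^{1-\nu})$ and $f_\epsilon-f=O(r\rho^{1-\nu})$. The commutators of $\cD_\epsilon$ with $\chi(\rho)$ and $\chi(r)$ are $O(1)$, and are supported where $\rho\geq\frac12$ and $r\geq\frac12$, respectively. Finally, where $\rho\geq\frac12$, both $f_\epsilon$ and $\chi(\rho)f$ are $O(r)=O(\epsilon)$. This proves (ii).
\end{proof}

Next we pass from $M_\epsilon$ to the fixed spaces $\cX$ and $\cY$.

\begin{definition}
For $\xi=(a,b,v,\tau)\in\cX$ and $(g_P,g_L)\in\cY$, define sections over $M_\epsilon$ by \textbf{superposition}:
\[
u_\xi:=\chi(\rho)a+\chi(r)b+\chi(r)\chi(\rho)v,\qquad
(g_P,g_L)^\#:=\chi(\rho)g_P+\chi(r)g_L .
\]
Conversely, \textbf{split} a section $g\in C^{0,\gamma}(M_\epsilon)$ in the middle of the neck and extend by zero:
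\[
S_\epsilon g:=\bigl((1-\chi(r/\sqrt\epsilon))\,g,\ \chi(r/\sqrt\epsilon)\,g\bigr)\in\cY .
\]
Since $\norm{u_\xi}_{C^{1,\gamma}}\lesssim\norm\xi$, on a ball about $0\in\cX$ that does not depend on $\epsilon$ we can define
\[
N_\epsilon(\xi):=\cF_\epsilon(u_\xi,\tau)-(T\xi)^\#,\qquad R_\epsilon(\xi):=S_\epsilon N_\epsilon(\xi)\in\cY .
\]
\end{definition}

For $\epsilon\leq\frac1{16}$ we have $(S_\epsilon g)^\#=g$, and consequently
\begin{equation}\label{eq reduction}
\cF_\epsilon(u_\xi,\tau)=\bigl(T\xi+R_\epsilon(\xi)\bigr)^\# .
\end{equation}

\begin{prop}[\textbf{Remainder estimate}]\label{prop remainder}
We have
\[
\norm{R_\epsilon(0)}_\cY\lesssim\epsilon^{\kappa-s/2},\qquad
\norm{dR_\epsilon|_\xi}_{\cX\to\cY}\lesssim\epsilon^{s/2}+\norm\xi .
\]
\end{prop}
\begin{proof}
Let $\xi'=(a,b,v,\tau)$ have norm at most one. We estimate the contribution of each component to $dN_\epsilon|_0\,\xi'$ by Lemma~\ref{lem comparison}(ii). Those of $a$, $b$ and $\tau$ are
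\begin{align*}
\cD_\epsilon(\chi(\rho)a)-\chi(\rho)\cD_Pa&=O(\rho^\kappa r^s),\\
\cD_\epsilon(\chi(r)b)-\chi(r)\cD_Lb&=O(r^\kappa\rho^s),\\
\tau(f_\epsilon-\chi(\rho)f)&=O(\epsilon),
\end{align*}
and each is $O(\epsilon^s)$. The contribution of $v$ is
\[
\cD_\epsilon\bigl(\chi(r)\chi(\rho)v\bigr)-\chi(\rho)\cD_P(\chi(r)v)-\chi(r)\cD_L(\chi(\rho)v).
\]
The first two terms together are $O(\rho^\kappa)$, and so is the third, by \eqref{eq Dv}. Grouping the first term with the third instead, we see that the same expression is $O(r^\kappa)$. Since $\min\{r,\rho\}\leq\sqrt\epsilon$ and $s\leq\kappa/2$, it too is $O(\epsilon^s)$. With parts (i) and (iii) of the lemma we obtain
\begin{equation}\label{eq N}
N_\epsilon(0)=O(\epsilon^\kappa),\qquad dN_\epsilon|_\xi\,\xi'=O(\epsilon^s+\rho\norm\xi).
\end{equation}

The two components of $S_\epsilon g$ are supported where $\rho\leq4r$ and $r\leq\rho$, respectively. Therefore $g=O(r^s+\rho^s)$ implies $\norm{S_\epsilon g}_\cY\lesssim1$. The proposition now follows from \eqref{eq N}, because $\epsilon^{s/2}\leq r^s+\rho^s$ and $\rho\lesssim\rho^s$.
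\end{proof}

\subsection{Proof of the desingularization theorem}

\begin{proof}[{\normalfont\textbf{Proof of Theorem~\ref{thm main}}}]
\textbf{Step 1: Solving the equation.}
Choose $x_0\in L$ with $\hat s_L(x_0)\neq0$, and let $\cX_0\subset\cX$ be the hyperplane $\inp{b(x_0)}{\hat s_L(x_0)}=0$. By Proposition~\ref{prop T}, $T\colon\cX_0\to\cY$ is an isomorphism. By Proposition~\ref{prop remainder}, there are a closed ball $\mathcal B$ about $0\in\cX_0$ and an $\epsilon_0>0$ such that, for all $\epsilon\in(0,\epsilon_0)$, the map $-T^{-1}R_\epsilon$ sends $\mathcal B$ to itself with Lipschitz constant at most $\frac12$. Hence
\begin{equation}\label{eq fixed}
T\xi+R_\epsilon(\xi)=0
\end{equation}
has a unique solution $\xi_\epsilon=(a_\epsilon,b_\epsilon,v_\epsilon,\tau_\epsilon)\in\mathcal B$, and $\norm{\xi_\epsilon}\leq2\norm{T^{-1}R_\epsilon(0)}$. Set
\[
u_\epsilon:=u_{\xi_\epsilon},\qquad \tilde\jmath_\epsilon:=j_\epsilon+\epsilon u_\epsilon,\qquad t(\epsilon):=\epsilon\tau_\epsilon,\qquad t(0):=0 .
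\]
Then $\cF_\epsilon(u_\epsilon,\tau_\epsilon)=0$ by \eqref{eq reduction}, and
\begin{equation}\label{eq size}
\norm{u_\epsilon}_{C^{1,\gamma}}+\epsilon^{-1}\abs{t(\epsilon)}\lesssim\epsilon^{\kappa-s/2}.
\end{equation}
In the remaining steps we decrease $\epsilon_0$ when necessary.

\medskip\noindent
\textbf{Step 2: Continuity of $t$.}
Continuity at $0$ follows from \eqref{eq size}. Let $\epsilon_k\to\epsilon\in(0,\epsilon_0)$. By the Arzel\`a--Ascoli theorem, every subsequence of $(\xi_{\epsilon_k})$ has a further subsequence that converges in $C^1_{\mathrm{loc}}$ to some $\xi$. The H\"older norms are lower semicontinuous under this convergence and the condition at $x_0$ is preserved, so $\xi\in\mathcal B$. At each point of $\hat P$ or $L$, the left-hand side of \eqref{eq fixed} depends continuously on $\epsilon$, $v$, $\tau$ and on $a,b\in C^1_{\mathrm{loc}}$. So $\xi$ solves \eqref{eq fixed}, and $\xi=\xi_\epsilon$ by uniqueness. Thus $\tau_{\epsilon_k}\to\tau_\epsilon$.

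\medskip\noindent
\textbf{Step 3: Embeddedness.}
For each fixed $\eta\in(0,1)$, \eqref{eq close} and \eqref{eq size} show that
\begin{equation}\label{eq convergence}
\tilde\jmath_\epsilon\to j_P\ \text{ in }C^1(\{r\geq\eta\}),\qquad
\epsilon^{-1}\tilde\jmath_\epsilon\to j_L\ \text{ in }C^1(\{\rho\geq\eta\})
\end{equation}
as $\epsilon\to0$. So for small $\epsilon$ the map $\tilde\jmath_\epsilon$ embeds each of these two compact sets, and the vectors $\tilde n$ form a complement to its tangent spaces there. The same is true on the neck, where $\tilde\jmath_\epsilon$ is the graph of a section of $NC$ lying in \eqref{eq tube}.

To prove global injectivity, define $\ell\colon Y\to[0,1]$ by $\ell(y)=\min\{\abs y,1\}$ in the chart and $\ell=1$ elsewhere. On each of $\{r\geq1\}$, $\{\rho\geq1\}$ and the neck, the function $\epsilon+\ell\circ\tilde\jmath_\epsilon$ is comparable to $r$, uniformly in $\epsilon$. Hence there is an $\eta\in(0,1)$, independent of $\epsilon$, such that the values of $r$ at two points with the same image have ratio in $[\eta,\eta^{-1}]$. Two such points both lie in $\{r\geq\eta\}$, or both in $\{\rho\geq\eta\}$, or both in the neck. They therefore coincide.

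\medskip\noindent
\textbf{Step 4: Associativity and smoothness.}
By Step 3 and the equation $\cF_\epsilon(u_\epsilon,\tau_\epsilon)=0$, the image $\tilde P_\epsilon:=\tilde\jmath_\epsilon(M_\epsilon)$ is a closed embedded $C^{1,\gamma}$ submanifold, and it is associative when oriented by $\phi_{t(\epsilon)}$. The equation is a first order system for $u_\epsilon$ that depends smoothly on the $1$-jet. The symbol of its linearization at $u_\epsilon$ is, up to isomorphisms, the symbol of \eqref{eq D} for the associative tangent planes of $\tilde P_\epsilon$. So the system is elliptic along $u_\epsilon$. A $C^{1,\gamma}$ solution of such a system is smooth, by difference quotients and interior Schauder estimates \cite[Section 6.8]{Mor66}.

\medskip\noindent
\textbf{Step 5: Convergence.}
Since $\abs{d\tilde\jmath_\epsilon}\lesssim r$, for $\epsilon<\eta<1$ the image of $\{r\leq\eta\}$ has volume
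\[
\lesssim\int_{\{r\leq\eta\}}r^3\,\vol_h\lesssim\eta^3 .
\]
The same bound holds for the part $\{r\leq\eta\}$ of $\hat P$. On $\{r\geq\eta\}$ we have \eqref{eq convergence}, and the orientations agree for small $\epsilon$ because $\phi_{t(\epsilon)}\to\phi_0$. Thus the integral cycles $\tilde P_\epsilon$ have bounded mass, and for every $3$-form $\Omega$ on $Y$,
\[
\limsup_{\epsilon\to0}\,\Bigl\lvert\int_{\tilde P_\epsilon}\Omega-\int_P\Omega\Bigr\rvert\lesssim\eta^3 .
\]
Letting $\eta\to0$ shows that $\tilde P_\epsilon\to P$ as currents.
\end{proof}

\end{document}
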